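\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Optimal potentials for the supercritical fractional NLS]{Optimal conditions on the potential for the supercritical fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Ds u+Vu=u^p$ in $\R^n$ that vanish at infinity, where $V\ge0$ and $p>\frac{n+2s}{n-2s}$. Ao, Chan, Gonz\'alez and Wei found a continuum of them when $V=o(|x|^{-2s})$ and $(n-2s-1)p>n+2s-1$. We replace the decay hypothesis by a capacity condition that is necessary and sufficient for solutions of this type. We show that the same criterion holds in a second range, $(2n-4s-1)p<2n-1$, which contains every supercritical exponent if $n\le 2s+\frac12$. If $n\ge 2s+2$, we also find, for every supercritical $p$, the critical growth of $\int_{B_R}V$ for the existence of solutions of size $O(|x|^{-2s/(p-1)})$. It is $R^{n-2s}$ for $p\ge\frac{n+2s-1}{n-2s-1}$, and it drops to $R$ below this exponent.
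\end{abstract}

\maketitle
\centerline{AMS subject classification: 35J61, 35R11, 31B15}

\section{Introduction}

Let $0<s<1$, $n>2s$ and $p>\frac{n+2s}{n-2s}$. This paper is about the problem
\begin{equation}\label{P}
\begin{cases}
\Ds u+Vu=u^p\quad\text{in }\R^n,\\
u>0,\qquad u(x)\to0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
All potentials are non-negative and locally bounded, and a solution is a continuous function that satisfies the equation in the sense of distributions. Such functions are profiles of standing waves of the fractional Schr\"odinger equation. We write
\[
d=n-2s,\qquad m=\frac{2s}{p-1},\qquad
p_*=\frac{n+2s-1}{n-2s-1}\ \text{ if }d>1,\qquad p_*=\infty\ \text{ if }d\le1 .
\]
Supercriticality means $d>2m$, and $p-p_*$ has the sign of $d-2m-1$. For $V=0$ there is a singular solution $W=\beta^{1/(p-1)}|x|^{-m}$, with an explicit $\beta>0$, and a smooth radial solution $w$ with $w/W\to1$ at infinity.

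For $s=1$, D\'avila, del Pino, Musso and Wei \cite{ddmw} discovered that \eqref{P} can have a continuum of small solutions, close to $\lambda^mw(\lambda x)$. Ao, Chan, Gonz\'alez and Wei \cite{acgw} proved this for $0<s<1$ and bounded $V$ in two situations:
\begin{itemize}
\item $p>p_*$ and $V=o(|x|^{-2s})$;
\item $p\le p_*$, and either $V=O(|x|^{-\mu})$ with $\mu>n$, or $|x|^\mu V$ has a non-zero angular limit for some $\mu\in(n-2m,n]$.
\end{itemize}
(In \cite{acgw} the quotient $p_*$ is written without a restriction on $n$. It has to be read as $+\infty$ when $d\le1$. Indeed, the proof in the first situation needs the linearized operator to be onto, and by Lemma \ref{lem:kernel} below this then fails for every $p$.) Related work treats exterior domains \cite{ddm,mv}, quasilinear equations \cite{cw}, supercritical terms handled by truncation \cite{df}, and the linearization at $w$ for $s=1$ \cite{gnw}. We know of no weakening of the above hypotheses in the literature on \eqref{P}.

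We measure $V$ by a capacity of the kind introduced by Dal Maso and Mosco \cite{dm}:
\[
\capa_V(E)=\inf_{\varphi\in\dot H^s(\R^n)}\Big\{\int_{\R^n}|(-\Delta)^{s/2}\varphi|^2+\int_EV(1-\varphi)^2\Big\}\le\int_EV .
\]
A solution $u$ is \emph{asymptotic to $W$} if $u=O(|x|^{-m})$ and $\fint_{B_R}|u/W-1|\to0$ as $R\to\infty$. A \emph{dispersing family} is a family of solutions $(u_\lambda)_{\lambda\in I}$ with the following properties:
\begin{itemize}
\item $I\subset(0,1)$ contains open intervals arbitrarily close to $0$;
\item for suitable points $x_\lambda$, the functions $\lambda^{-m}u_\lambda(x_\lambda+\cdot/\lambda)$ are bounded by $Cw$ and tend to $w$ in $L^1_{\rm loc}$ as $\lambda\to0$;
\item each solution occurs for at most countably many $\lambda$.
\end{itemize}
Such a family contains a continuum of distinct solutions, and $u_\lambda\to0$ uniformly. Here are our results.

\begin{theorem}\label{thm1}
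Assume that
\[
p>p_*\qquad\text{or}\qquad(2n-4s-1)\,p<2n-1 .
\]
Then the following are equivalent:
\begin{itemize}
\item[(i)] $\capa_V(B_R)=o(R^{n-2s})$ as $R\to\infty$;
\item[(ii)] problem \eqref{P} has a solution asymptotic to $W$;
\item[(iii)] problem \eqref{P} has a dispersing family of solutions asymptotic to $W$.
\end{itemize}
If $p>p_*$, one can take $I=(0,\lambda_0)$.
\end{theorem}

Condition (i) holds as soon as $\fint_{B_R}V=o(R^{-2s})$. It also holds if $V$ is arbitrarily large on a tube around a subspace of codimension greater than $2s$ and vanishes elsewhere. The second range of exponents is equivalent to $d<m+\frac12$, and it occurs only for $n\le2$. There the theorem is new even for $V=o(|x|^{-2s})$. In particular, \emph{if $n\le 2s+\frac12$, the decay $V=o(|x|^{-2s})$ alone gives a continuum of solutions for every supercritical $p$}.

\begin{theorem}\label{thm2}
Problem \eqref{P} has a dispersing family in each of the following cases:
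\begin{itemize}
\item[(a)] $p=p_*$ and $\capa_V(B_R)=O(R^\rho)$ for some $\rho<d$;
\item[(b)] $p<p_*$ and $\capa_V(B_R)=O(R^\rho)$ for some $\rho<\min\{1,m+\frac12,d\}$;
\item[(c)] $p<p_*$ and $V\in L^r(\R^n)$ for some $1\le r<\frac n{n-2m}$.
\end{itemize}
In cases (a) and (c) one can take $I=(0,\lambda_0)$.
\end{theorem}

Parts (a) and (c) contain the second result of \cite{acgw} and need no angular limit. At $p=p_*$ they lower the required decay rate from $\mu>2s+1$ to $\mu>2s$.

\begin{theorem}\label{thm3}
In each of the following cases there is a smooth bounded $V\ge0$ with the stated growth for which \eqref{P} has no solution with $u=O(|x|^{-m})$:
\begin{itemize}
\item[(a)] $p$ is arbitrary and $\int_{B_R}V=O(R^\rho)$, for any given $\rho>d$;
\item[(b)] $p=p_*$ and $\int_{B_R}V=O(R^d/\log R)$;
\item[(c)] $p<p_*$ and $\int_{B_R}V=O(R)$.
\end{itemize}
\end{theorem}

Thus for $n>2s+1$ the equivalence in Theorem \ref{thm1} holds if and only if $p>p_*$. The three theorems together give the critical growth of the potential.

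\begin{corollary}
Let $\rho_*$ be the supremum of those $\rho$ such that \eqref{P} has a solution $u=O(|x|^{-m})$ whenever $\int_{B_R}V=O(R^\rho)$. Then
\[
\rho_*=\begin{cases}n-2s&\text{if }p\ge p_*\text{ or }(2n-4s-1)p\le2n-1,\\
1&\text{if }p<p_*\text{ and }p\le1+4s.\end{cases}
\]
This covers every supercritical $p$ if $n\ge2s+2$ (so for all $n\ge4$) or $n\le2s+\frac12$.
\end{corollary}

In the remaining cases, all of which have $n\le3$, we obtain only $m+\frac12\le\rho_*\le\min\{1,d\}$. Note also that Theorem \ref{thm3} says nothing about solutions that are not $O(|x|^{-m})$, and that the potentials in its parts (b) and (c) do not decay pointwise.

We keep from \cite{ddmw,acgw} the idea of rescaling, perturbing $w$, and moving its center to remove the obstructions that appear for $p<p_*$. There are three new difficulties. First, the rescaled potential is not small, and the solution is not uniformly close to $w$. We therefore take $(-\Delta)^{-s}u^p$ as the unknown. Second, at $p=p_*$ the decay rate $m$ is an indicial root. We compensate for this with a family of non-radial singular solutions, known for $s=1$ from \cite{bv}. Third, for $p<p_*$ the reduced energy has no asymptotic expansion, and it may be infinite. We select scales at which $V$, suitably normalized, converges to a measure, and we show that the renormalized energy of this measure has a local maximum. For this step we borrow two ideas from function theory: P\'olya peaks, and the proof of the $\cos\pi\rho$ theorem (see \cite{hayman}). The latter is the source of the exponent $m+\frac12$.

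Section \ref{s2} recalls the properties of $w$, and Section \ref{s3} contains the linear theory. Section \ref{s4} deals with $\Ds+V$, and Section \ref{s5} with a projected nonlinear problem. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s6} and \ref{s7}, and Theorem \ref{thm3} in Section \ref{s8}.

\section{The radial entire solution}\label{s2}

Let $G=(-\Delta)^{-s}$ be convolution with $G(x)=c_{n,s}|x|^{-d}$, and let $\jx=1+|x|$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. We use one result from \cite{acgw}.

\begin{proposition}[{\cite[Propositions 2.1 and 3.1]{acgw}}]
The equation $\Ds w=w^p$ has a smooth, positive, radially decreasing solution in $\R^n$ such that $w/W\to1$ as $|x|\to\infty$.
\end{proposition}

The maximum principle gives $w=G(w^p)$, and rescaled interior estimates give $|D^jw|\le C_j\jx^{-m-j}$. Put
\[
q=pw^{p-1}\asymp\jx^{-2s},\qquad K\phi=G(q\phi),\qquad L=I-K .
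\]
By dilation and translation invariance, $L$ annihilates
\[
z_0=mw+x\cdot\nabla w,\qquad z_i=\partial_iw\quad(1\le i\le n).
\]
Let $Z_j=\chi z_j$ and $Z=(Z_1,\dots,Z_n)$. The matrix $(\int z_iZ_j)_{0\le i,j\le n}$ is diagonal with positive diagonal entries. We set $\kappa=\int z_1Z_1$.

Let $A_0=B_1$ and $A_j=B_{2^j}\setminus B_{2^{j-1}}$. For $1\le r\le\infty$, let $X_{r,\tau}$ be the space with norm
\[
\|\phi\|_{r,\tau}=\sup_{j\ge0}2^{j\tau}\Big(\fint_{A_j}|\phi|^r\Big)^{1/r}.
\]
Let $H_\tau=L^2(\jx^{2\tau-n}dx)$, so that $H_\tau\subset X_{2,\tau}\subset H_{\tau'}$ for $\tau'<\tau$. The pairing $(\phi,\psi)=\int q\phi\psi$ identifies the dual of $H_\tau$ with $H_{d-\tau}$, and $K$ is symmetric for it.

\begin{lemma}\label{lem:K}
Let $0<\tau<d$ and $0\le\frac1r-\frac1{r'}<\frac{2s}n$. Then $K:X_{r,\tau}\to X_{r',\tau}$ and $K:H_\tau\to H_\tau$ are bounded.
\end{lemma}

\begin{proof}
If $|i-j|\ge2$, the contribution of $A_i$ to $|K\phi|$ on $A_j$ is at most $C\min\{1,2^{(i-j)d}\}\fint_{A_i}|\phi|$. If $|i-j|\le1$, rescale and use Young's inequality. It remains to sum two geometric series.
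\end{proof}

Fix an integer $M>n/(2s)$. Then $K^M$ maps $X_{1,\tau}$ into $X_{\infty,\tau}$. By iteration, for $0<\tau<d$,
\begin{equation}\label{boot}
|\phi|\le C_0K|\phi|+h\quad\Longrightarrow\quad\|\phi\|_{\infty,\tau}\le C(\|\phi\|_{1,\tau}+\|h\|_{\infty,\tau}).
\end{equation}

\section{Linear theory}\label{s3}

We need the kernel and cokernel of $L$ for several weights, so we derive them here.

\subsection{Indicial roots}

Let $E$ be a spherical harmonic of degree $\ell$, extended homogeneously of degree zero. (For $n=1$ only $\ell=0,1$ occur.) We call the space of functions $f(|x|)E$ a \emph{mode} of degree $\ell$. Each mode is invariant under $K$. For $0<\Real z<d$ one has the classical formula (see for instance \cite{acdfgw})
\[
G(|x|^{-z-2s}E)=\frac{|x|^{-z}E}{\Lambda_\ell(z)},\qquad
\Lambda_\ell(z)=4^sg\Big(\frac{\ell+z}2\Big)g\Big(\frac{\ell+d-z}2\Big),\qquad g(x)=\frac{\Gamma(x+s)}{\Gamma(x)} .
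\]
Since $\Gamma(s)/g(x)=\int_0^1t^{x-1}(1-t)^{s-1}dt$, the function $g$ increases on $(0,\infty)$, and $|g(x)|\ge g(\Real x)$. So, for $0<\tau<d$, the number $\Lambda_\ell(\tau)$ increases with $\ell$, and $|\Lambda_\ell(\tau+i\eta)|\ge\Lambda_\ell(\tau)$.

With $\sigma=-(z-\frac d2)^2$ and $a_j=\ell+\frac d2+2j$, the product formula for $\Gamma$ gives
\[
\Lambda_\ell(z)=\Lambda_\ell(\tfrac d2)\prod_{j\ge0}\frac{1+\sigma/a_j^2}{1+\sigma/(a_j+2s)^2}.
\]
Hence $\Lambda_\ell(\tau)$ is a strictly decreasing function of $|\tau-\frac d2|\in[0,a_0)$. If $\operatorname{Im}\sigma>0$, the argument of the product is $\sum_j[\arg(\sigma+a_j^2)-\arg(\sigma+(a_j+2s)^2)]$. This lies in $(0,\pi)$, because $a_j<a_j+2s<a_{j+1}$. Therefore
\begin{equation}\label{nonreal}
\Lambda_\ell(\tau+i\eta)\notin\R\qquad\text{if }\tau\ne\tfrac d2,\ \eta\ne0 .
\end{equation}
Finally, $\beta=\Lambda_0(m)$, and $p=(m+2s)/m$ gives $p\beta=4^sg(\frac m2+1)g(\frac{d-m}2)$. By the monotonicity of $g$,
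\begin{equation}\label{roots}
\Lambda_0(m)<p\beta=\Lambda_1(m+1)<\Lambda_2(m),\qquad\text{and}\qquad\Lambda_0(\tfrac d2)<p\beta\ \text{ if }p\le p_* .
\end{equation}

\subsection{Kernel and cokernel in weighted spaces}

Call $\tau\in(0,d)$ \emph{regular} if $\tau\ne\frac d2$, $\Lambda_2(\tau)>p\beta$, and $\Lambda_\ell(\tau)\ne p\beta$ for $\ell=0,1$. This condition is open and invariant under $\tau\mapsto d-\tau$. Let $\cN_\tau$ be the kernel of $L$ in $H_\tau$. By \eqref{boot}, $\cN_\tau\subset X_{\infty,\tau}$.

\begin{lemma}\label{lem:kernel}
Let $\tau$ be regular. Then $L$ is Fredholm on $H_\tau$, and its range is the annihilator of $\cN_{d-\tau}$. Moreover:
\begin{itemize}
\item[(i)] the radial part of $\cN_\tau$ is contained in $\R z_0$, and if $\Lambda_0(\tau)<p\beta$ it is $\R z_0$ for $\tau<\frac d2$ and trivial for $\tau>\frac d2$;
\item[(ii)] the non-radial part of $\cN_\tau$ is spanned by $z_1,\dots,z_n$ if $\tau<m+1$, and is trivial if $\tau>m+1$.
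\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1:} the index. Since $|x|^{2s}q\to p\beta$, the operator $K$ differs by a compact operator from $K_0=\one_{|x|>1}\,G\,p\beta|x|^{-2s}\one_{|x|>1}$. On a mode of degree $\ell$, write $\phi=|x|^{-\tau}h(\log|x|)E$. Then $K_0$ becomes a Wiener--Hopf operator on $L^2(0,\infty)$, with integrable kernel and symbol $p\beta/\Lambda_\ell(\tau+i\eta)$. Its norm is at most $p\beta/\Lambda_\ell(\tau)$. So $I-K_0$ is invertible on the sum of all modes with $\Lambda_\ell(\tau)>p\beta$, and these include all modes with $\ell\ge2$.

Suppose that $\Lambda_\ell(\tau)<p\beta$. The curve $1-p\beta/\Lambda_\ell(\tau+i\eta)$ is negative at $\eta=0$, tends to $1$ at both ends, and is symmetric under conjugation. By \eqref{nonreal} it has no other real point, so its winding number is $\pm1$. By Krein's theorem \cite{krein}, a Wiener--Hopf operator with non-vanishing symbol is Fredholm, with index equal to minus the winding number. Thus $L$ is Fredholm, and duality gives its range. On each mode the index is $\dim\cN_\tau-\dim\cN_{d-\tau}$, and $\cN_\tau$ decreases with $\tau$. Hence the index on a mode is
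\[
0\ \text{ if }\Lambda_\ell(\tau)>p\beta,\qquad\operatorname{sign}(\tfrac d2-\tau)\ \text{ if }\Lambda_\ell(\tau)<p\beta .
\]

{\bf Step 2:} the radial mode. Frank, Lenzmann and Silvestre \cite[Theorem 1]{fls} proved the following. If $Q$ is radial, non-decreasing, bounded and Lipschitz, then a bounded radial solution of $\Ds\phi+Q\phi=0$ that vanishes at infinity and at the origin is zero. We apply this with $Q=-q$. Since $z_0(0)\ne0$, every radial element of any $\cN_\tau$ is a multiple of $z_0$. Now (i) follows from Step 1.

{\bf Step 3:} the other modes. Clearly $z_i\in H_\tau$ for $\tau<m+1$. This fails for $\tau>m+1$, since otherwise $w'=O(r^{-\tau})$ and $w=o(r^{-m})$. So it suffices to show that the non-radial part of $\cN_\tau$ lies in the span of $z_1,\dots,z_n$.

Let first $\tau>\frac d2$, so that $\cN_\tau\subset L^2(q\,dx)$. Fix a unit vector $e$, and let $\bar y$ be the reflection of $y$ in $e^\perp$. On functions that are odd under this reflection, $qK$ acts in $\{x\cdot e>0\}$ through the positive symmetric kernel
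\[
k(x,y)=q(x)q(y)\big[G(x-y)-G(x-\bar y)\big].
\]
The function $z=-\partial_ew$ is non-negative there and satisfies $Kz=z$, so it is positive. In particular $w'(r)<0$ for $r>0$. For odd $\phi\in\cN_\tau$, integration over the half-space gives
\[
0=\int q\phi L\phi=\frac12\iint k(x,y)z(x)z(y)\Big(\frac{\phi(x)}{z(x)}-\frac{\phi(y)}{z(y)}\Big)^2 .
\]
So the odd part of any element of $\cN_\tau$ is a multiple of $\partial_ew$. This settles $\ell=1$. An element of degree $\ell\ge2$ must be even under all reflections, and hence is zero.

Now let $\tau<\frac d2$. On a mode of index $0$, the kernels for $\tau$ and $d-\tau$ coincide. A non-radial mode of index $1$ has $\ell=1$, and $\tau<m+1<d-\tau$ by \eqref{roots}. Its kernel is then one-dimensional, and so it is spanned by a derivative of $w$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\tau\ge m$ be regular, and let $X$ be $X_{1,\tau}$, $X_{\infty,\tau}$ or $X_{1,\tau}\cap X_{\infty,m}$. Then $L:X\to X$ has kernel $\cN_\tau$, and its range is the annihilator of $\cN_{d-\tau}$.
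\end{lemma}

\begin{proof}
The index is locally constant, so $\cN_{\tau'}$ and $\cN_{d-\tau'}$ do not depend on $\tau'\in[\tau-\delta,\tau+\delta]$ if $\delta$ is small. Together with \eqref{boot}, this identifies the kernel and shows that the range annihilates $\cN_{d-\tau}$.

Choose a complement of the range in $H_\tau$ spanned by test functions, and a complement of the kernel defined by test functions. The corresponding generalized inverse $T$ is the same operator on $H_{\tau-\delta}$ and on $H_{\tau+\delta}$. Its two bounds give
\[
2^{j\tau}\Big(\fint_{A_j}|T(h\one_{A_i})|^2\Big)^{1/2}\le C2^{-\delta|i-j|}\|h\|_{2,\tau},
\]
so $T$ is bounded on $X_{2,\tau}$. If $h\in X$ annihilates $\cN_{d-\tau}$, then so does $K^Mh\in X_{\infty,\tau}$, and $TK^Mh\in X_{\infty,\tau}$ by \eqref{boot}. Then $\phi=\sum_{i<M}K^ih+TK^Mh$ lies in $X$ and solves $L\phi=h$.
\end{proof}

\subsection{An invertible linear problem}

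We work in one of the four settings below, where $\delta>0$ is small. A parameter marked with a dash is absent and is read as $0$.
\[
\begin{array}{c|c|c|c|c|c}
&\text{range}&\tau&b&c&J\\\hline
\mathrm{I}&p>p_*&m&-&-&\{0,\dots,n\}\\
\mathrm{II}&p=p_*&m+\delta&\R^n&-&\{0,\dots,n\}\\
\mathrm{III}&p<p_*&m&-&\R^n&\{0,\dots,n\}\\
\mathrm{IV}&p<p_*&\frac d2+\delta&\R&\R^n&\{1,\dots,n\}
\end{array}
\]

\begin{proposition}\label{prop:lin}
In each setting there are functions $w_b$, defined for small $|b|$, with $w_0=w$ and with the following properties. The maps $b\mapsto w_b\in X_{\infty,m}$ and $b\mapsto e(b):=w_b-G(w_b^p)\in X_{\infty,\tau}$ are $C^1$. With $\dot w=\partial_bw_b|_{b=0}$, the map
\[
\mathcal L(\phi,b,c)=\Big(L(\phi+b\cdot\dot w)-G(c\cdot Z),\ \Big(\int(\phi+b\cdot\dot w)Z_j\Big)_{j\in J}\Big),\qquad\phi\in X,
\]
is an isomorphism onto $X\times\R^J$, for each space $X$ of Lemma \ref{lem:transfer}. In setting {\rm IV} there are $\omega>0$ and $A\in\mathbb C\setminus\{0\}$ such that
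\begin{equation}\label{zeta}
w_b=w+b\zeta,\qquad\zeta=\one_{|x|>1}\Real\big(A|x|^{-\frac d2+i\omega}\big),\qquad w=W+\zeta+O(|x|^{-\tau}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{roots} and Lemma \ref{lem:kernel}, $\tau$ is regular and $\cN_\tau$ is spanned by the $z_j$ with $j\in J$. The space $\cN_{d-\tau}$ is trivial in I, is spanned by $z_1,\dots,z_n$ in II and III, and is spanned by $z_0,\dots,z_n$ in IV. It suffices to check that $(b,c)\mapsto L(b\cdot\dot w)-G(c\cdot Z)$ parametrizes a complement of the range of $L$. Since $(GZ_i,z_j)=\int Z_iz_j$, this is clear in I and III.

If $p\le p_*$, every $\tau'\in(m,\frac d2)$ is regular and $z_0\in\cN_{\tau'}$. Integrating $(r^mw)'=r^{m-1}z_0$ from infinity, we get
\begin{equation}\label{rate}
w-W=O(|x|^{-\tau'})\qquad\text{for all }\tau'<\tfrac d2 .
\end{equation}

\emph{Setting} II. Here $m=\frac{n-1}2-s$, and the duplication formula gives
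\[
\Lambda_\ell(m)=\frac{\Gamma(\ell+\frac{n-1}2+s)}{\Gamma(\ell+\frac{n-1}2-s)}.
\]
These are the eigenvalues of the conformal fractional Laplacian $\mathcal A$ on $\mathbb S^{n-1}$, whose critical exponent is $p_*$ (see \cite{beckner}). By conformal covariance, the images
\[
\Theta_b=\big(\sqrt{1+|b|^2}+b\cdot x/|x|\big)^{-m}
\]
of the constant $1$ satisfy $\mathcal A\Theta_b=\beta\Theta_b^p$. This means that $W\Theta_b=G((W\Theta_b)^p)$. Put $w_b=w\Theta_b$. Then
\[
e(b)=(w-W)\Theta_b-G\big((w^p-W^p)\Theta_b^p\big).
\]
We use this formula and \eqref{rate} for $|x|>2$, and the definition of $e(b)$ for $|x|\le2$. They bound $e(b)$ and all its $b$-derivatives in $X_{\infty,\tau}$.

Suppose that $L(b\cdot\dot w)=L\phi$ with $\phi\in X_{1,\tau}$. Then $b\cdot\dot w-\phi\in\cN_{m-\delta}$ by \eqref{boot}, and $\cN_{m-\delta}=\cN_\tau$ by Lemma \ref{lem:kernel}. So $b\cdot\dot w=-mw\,b\cdot x/|x|$ lies in $X_{1,\tau}$, which forces $b=0$. The range has codimension $n$, so we are done.

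\emph{Setting} IV. The function $\Lambda_0(\frac d2+i\eta)$ is real and tends to $+\infty$. By \eqref{roots} it equals $p\beta$ at some $\eta=\omega>0$. For $a\in\mathbb C$ let $\zeta_a=\one_{|x|>1}\Real(a|x|^{-d/2+i\omega})$. As $\tau<d-m$, \eqref{rate} gives $L\zeta_a\in X_{\infty,\tau}$.

The radial cokernel is one-dimensional. So for some $a\ne0$ we have $L\zeta_a=L\phi$ with a radial $\phi\in X_{\infty,\tau}$. For any such $a$, the function $\zeta_a-\phi$ is a non-zero multiple of $z_0$. Hence these $a$ lie on a single real line $\R a_0$, where $z_0=\zeta_{a_0}+O(|x|^{-\tau})$. Integrating as above, we obtain the expansion in \eqref{zeta} with $A=a_0/(m-\frac d2+i\omega)$. Since $A\notin\R a_0$, the function $L\zeta$ is not in $L(X)$, as required. Finally,
\[
e(b)=bL\zeta-G\big((w+b\zeta)^p-w^p-bq\zeta\big)
\]
is smooth with values in $X_{\infty,\tau}$, because $\zeta^2/w\in X_{\infty,d-m}$.
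\end{proof}

\section{The operator $\Ds+V$ in $\R^n$}\label{s4}

Let $(Y_t)$ be the stable process generated by $-\Ds$. The Green operator of $\Ds+V$ is given by the Feynman--Kac formula
\[
G_Vf(x)=\mathbb E_x\int_0^\infty e^{-\int_0^tV(Y_{t'})\,dt'}f(Y_t)\,dt .
\]
If $f\ge0$ is not a.e.\ zero, then $0<G_Vf\le Gf$ everywhere. For $|f|\le Cw^p$, the Markov property gives the usual resolvent relations
\begin{gather}
Gf-G_Vf=G(VG_Vf)=G_V(VGf),\label{res}\\
|G_{V_1}f-G_{V_2}f|\le G\big(|V_1-V_2|\,G_{V_2}|f|\big).\label{res2}
\end{gather}
Define
\[
P\phi=G_V(V\phi),\qquad v=G_V(w^p),\qquad\theta=Pw=w-v=G(Vv).
\]
Then $0\le\theta\le w$ and $|P\phi|\le C\|\phi\|_{\infty,m}\,\theta$, however large $V$ is.

\begin{lemma}\label{lem:cap}
Let $u\ge0$, and suppose that $U=u+G(Vu)$ is locally bounded. Then $\int_EVu\le\capa_V(E)\sup_EU$ for bounded Borel sets $E$, and
\begin{equation}\label{caplow}
\capa_V(B_1)\inf_{B_1}U\le\int_{B_2}Vu+C\capa_V(B_1)\int Vu\,\jx^{-d}.
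\end{equation}
\end{lemma}

\begin{proof}
The minimizer $\varphi$ for $\capa_V(E)$ satisfies $0\le\varphi\le1$ and $\varphi=G\sigma$, where $\sigma=\one_EV(1-\varphi)$. Hence $\capa_V(E)=\int\sigma\varphi+\int\sigma(1-\varphi)=\int\sigma$. Moreover,
\[
\int U\sigma=\int_EVu(1-\varphi)+\int Vu\,\varphi=\int_EVu+\int_{\R^n\setminus E}Vu\,\varphi .
\]
This gives the first claim. For $E=B_1$ we have $\varphi\le C\capa_V(B_1)\jx^{-d}$ outside $B_2$, which gives the second.
\end{proof}

The capacity is monotone in $E$ and in $V$, and $|\capa_{V_1}(E)-\capa_{V_2}(E)|\le\|V_1-V_2\|_{L^1}$. In each of the four settings put
\[
\rho_0=d+m-\tau,\qquad\ve(V)=\sup_{t\ge1}t^{-\rho_0}\capa_V(B_t).
\]
Lemma \ref{lem:cap}, with $u=v$ and $U=w$, gives
\begin{equation}\label{Vv}
\int_{A_j}Vv\le C2^{-jm}\capa_V(B_{2^j}),\qquad\text{so that}\qquad\|Vv/q\|_{1,\tau}\le C\ve(V).
\end{equation}
Since $\theta=K(Vv/q)\le w$, Lemma \ref{lem:K} yields
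\begin{equation}\label{theta}
\|\theta\|_{r,\tau}\le C_r\ve(V)\quad(1\le r<\tfrac nd),\qquad\|K\theta\|_{\infty,m}\le C\|\theta\|_{M,m}\le C\ve(V)^{1/M}.
\end{equation}

\section{The projected nonlinear problem}\label{s5}

Fix one of the four settings and let $X=X_{1,\tau}\cap X_{\infty,m}$. The unknown is $y=(\phi,b,c)$, with norm $\|y\|=\|\phi\|_X+|b|+|c|$. We put $U=w_b+\phi$ and $u=U-PU$, and we consider the system
\begin{equation}\label{proj}
U=G(u_+^p+c\cdot Z),\qquad\int(u-w)Z_j=0\quad(j\in J).
\end{equation}

\begin{proposition}\label{prop:fix}
There are $\ve_0,r_0>0$ such that \eqref{proj} has a unique solution with $\|y\|\le r_0$ whenever $\ve=\ve(V)\le\ve_0$. The function $u$ is continuous, $|u|\le Cv$, and $U=u+G(Vu)$. Uniformly in $V$,
\begin{equation}\label{est}
\|U-w\|_{\infty,m}\le C\ve^{1/M},\quad\|u-w_b\|_{1,\tau}+|b|+|c|\le C\ve,\quad\|u-w\|_{2,m}^2=o(\ve).
\end{equation}
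If $c=0$, then $u$ solves \eqref{P}. In settings {\rm I} and {\rm III}, this solution is asymptotic to $W$ provided that $\capa_V(B_t)=o(t^d)$.
\end{proposition}

\begin{proof}
Let $D(y)=u_+^p-w_b^p-q\phi$. Since $e'(0)b=L(b\cdot\dot w)$, the system reads $\mathcal Ly=\mathcal R(y)$, where
\[
\mathcal R(y)=\Big(e'(0)b-e(b)+GD(y),\ \Big(\int(PU-w_b+w+b\cdot\dot w)Z_j\Big)_{j\in J}\Big).
\]
Let a prime denote the pointwise derivative in a direction $y'=(\phi',b',c')$. Then
\[
D'=p(u_+^{p-1}-w_b^{p-1})w_b'+(pu_+^{p-1}-q)\phi'-pu_+^{p-1}PU'.
\]
We have $|u-w_b|\le|\phi|+C\theta\le Cw$, and $|(1+t)_+^{p-1}-1|\le C|t|$ for bounded $t$. It follows that
\begin{equation}\label{D}
|D'|\le Cq\big[(|\phi|+\theta)\|y'\|+|b||\phi'|\big],\qquad|D(y)|\le Cq\big(\theta+\|y\||\phi|\big).
\end{equation}
The second bound comes from the first and from $|D(0)|\le Cq\theta$.

By \eqref{theta} and Lemma \ref{lem:K}, $\|\mathcal R(0)\|\le C\ve^{1/M}$, and the Lipschitz constant of $\mathcal R$ on $\{\|y\|\le r_0\}$ tends to zero with $r_0+\ve$. So $\mathcal L^{-1}\mathcal R$ is a contraction of this ball, and its fixed point satisfies $\|y\|\le C\ve^{1/M}$. Next we use the invertibility of $\mathcal L$ on $X_{1,\tau}$. With \eqref{D}, after absorbing the small terms, it gives $\|\phi\|_{1,\tau}+|b|+|c|\le C\ve$. For a fixed $1<r<\min\{2,n/d\}$ we then have
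\[
\|u-w\|_{2,m}^2\le C\big(|b|^2+\|\phi\|_{\infty,m}\|\phi\|_{1,m}+\|\theta\|_{r,m}^r\big)\le C(\ve^{1+1/M}+\ve^r).
\]
This proves \eqref{est}.

Let $f=u_+^p+c\cdot Z$. Then $|f|\le Cw^p$ and $U=Gf$, so $u=G_Vf$ by \eqref{res}. Hence $|u|\le Cv$, and $u=G(f-Vu)$ is continuous. If $c=0$, then $f\ge0$, and $f\not\equiv0$ because $U\ne0$. So $u>0$, and $u$ solves \eqref{P}.

For the last claim, $X=X_{\infty,m}$. Let $X^0$ be the closure of $X_{\infty,m+\delta}$ in $X$, which consists of the functions that are $o(w)$ at infinity. For small $\delta$ the kernel and cokernel of $L$ do not change when $m$ is replaced by $m+\delta$. So $\mathcal L$ is invertible for this weight too, and $\mathcal L^{-1}$ preserves $X^0$. By \eqref{Vv} and the hypothesis, $Vv/q$ is a limit in $X_{1,m}$ of compactly supported functions. Hence $\fint_{A_j}\theta/w\to0$, and then $K\theta\in X^0$ as in \eqref{theta}. By \eqref{D}, the contraction preserves the condition $\phi\in X^0$. The claim now follows from $|u-w|\le|\phi|+C\theta$.
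\end{proof}

We next compare the solutions for two potentials $V_1,V_2$ with $\ve(V_i)\le\ve_0$. By \eqref{res2},
\[
\Delta:=|(P_1-P_2)U_2|=|G_{V_1}f_2-G_{V_2}f_2|\le C\min\{w,\ G(|V_1-V_2|v_2)\}.
\]
The contraction property gives
\begin{equation}\label{dep}
\begin{gathered}
\|y_1-y_2\|\le C(\|K\Delta\|_X+\|\Delta\|_{1,\tau}),\\
|u_1-u_2|\le|U_1-U_2|+C\|y_1-y_2\|\theta_1+\Delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:approx}
Let $B$ be a closed ball. Suppose that $\capa_V(B_t)=o(t^{\rho_0})$, and that $\ve(V(\cdot+\xi))\le\ve_0/2$ for $\xi\in B$. Then there are $V_k\in C_c^\infty$, obtained from $V$ by truncation and mollification, such that the pairs $(u,c)$ for $V_k(\cdot+\xi)$ converge to those for $V(\cdot+\xi)$ in $X_{1,m}\times\R^n$, uniformly for $\xi\in B$. All these pairs are continuous in $\xi$.
\end{lemma}

\begin{proof}
Let $\eta=\||V_1-V_2|v_2/q\|_{1,\tau}$. Arguing as in \eqref{theta}, we get from \eqref{dep} that $\|u_1-u_2\|_{1,m}+|c_1-c_2|\le C(\eta+\eta^{1/M})$. Take $V_2=V(\cdot+\xi)$ and $V_1=(V\one_{B_T})(\cdot+\xi)$. By \eqref{Vv}, $\eta\to0$ uniformly as $T\to\infty$. For potentials supported in a fixed ball we have $\eta\le C\|V_1-V_2\|_{L^1}$. This allows us to mollify, and it gives the continuity.
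\end{proof}

We apply these results to
\[
V_{\lambda,\xi}(x)=\lambda^{-2s}V\Big(\frac{x+\xi}\lambda\Big),\qquad\text{noting that}\qquad\capa_{V_{\lambda,0}}(B_t)=\lambda^d\capa_V(B_{t/\lambda}).
\]
Call $(\lambda,\xi)$ \emph{good} if $\ve(V_{\lambda,\xi})\le\ve_0$ and the solution $u$ of Proposition \ref{prop:fix} for $V_{\lambda,\xi}$ has $c=0$. In that case $\lambda^mu(\lambda x-\xi)$ solves \eqref{P}.

\begin{lemma}\label{lem:count}
If $\ve_0$ is small, a given solution of \eqref{P} arises in this way for at most countably many $\lambda$.
\end{lemma}

\begin{proof}
In settings I--III, consider the map $(\mu,a)\mapsto\big(\int(\mu^mu(\mu x+a)-w)Z_j\big)_{0\le j\le n}$. It is smooth and vanishes at $(1,0)$, where its Jacobian matrix is $(\int z_iZ_j)+O(\ve_0)$. So this zero is isolated, and the good pairs that yield a given solution form a discrete set.

In setting IV we have $\tau<m+1$. By \eqref{zeta} and \eqref{est}, the solution equals
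\[
W+(1+b)\lambda^{m-\frac d2}\Real\big(A\lambda^{i\omega}|x|^{-\frac d2+i\omega}\big)
\]
modulo $X_{1,\tau}$. So it determines $\omega\log\lambda$ modulo $2\pi$.
\end{proof}

To produce a dispersing family it is therefore enough to find good pairs $(\lambda,\xi_\lambda)$, $\lambda\in I$, with $\ve(V_{\lambda,\xi_\lambda})\to0$ as $\lambda\to0$.

\section{Necessity, and the case $p\ge p_*$}\label{s6}

Every solution $u=O(|x|^{-m})$ of \eqref{P} satisfies
\begin{equation}\label{rep}
u+G(Vu)=G(u^p)\le Cw .
\end{equation}
Indeed, $u+G(\one_{B_T}Vu)-G(u^p)$ is $s$-subharmonic and vanishes at infinity, so it is non-positive. Its monotone limit as $T\to\infty$ is $s$-harmonic and $O(w)$, and hence zero.

\begin{proof}[Proof of Theorem \ref{thm1}, (iii)$\Rightarrow$(ii)$\Rightarrow$(i)]
The first implication is trivial. Let $u$ be asymptotic to $W$, and put $\tilde u=\lambda^{-m}u(\cdot/\lambda)$. Then $\tilde u\le CW$, and $\tilde u\to W$ locally in measure as $\lambda\to0$. By \eqref{rep}, dominated convergence and $W=G(W^p)$,
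\[
\int V_{\lambda,0}\tilde u\,\jx^{-d}\le C\int_{B_1}G(V_{\lambda,0}\tilde u)=C\int_{B_1}\big(G(\tilde u^p)-\tilde u\big)\to0 .
\]
Also, $\inf_{B_1}G(\tilde u^p)$ stays away from zero. So \eqref{caplow} gives $\lambda^d\capa_V(B_{1/\lambda})\to0$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii) for $p>p_*$, and of Theorem \ref{thm2}(a)]
We use setting I in the first case, and setting II with $\delta\le d-\rho$ in the second. In both cases $\ve(V_{\lambda,0})\to0$, and there is no parameter $c$. So $(\lambda,0)$ is good for all small $\lambda$. Proposition \ref{prop:fix} and Lemma \ref{lem:count} finish the proof.
\end{proof}

\section{The case $p<p_*$}\label{s7}

Now $d<2m+1$, and we work in setting III or IV. For $\ve=\ve(V)\le\ve_0$ define
\[
\cF(V)=\int u\,\nabla(c\cdot Z)=-\kappa c+O(\ve|c|).
\]
If $\ve_0$ is small, $c=0$ is equivalent to $\cF(V)=0$. With $\psi=u-w$ and $N(t)=(w+t)_+^p-w^p-qt$, we have
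\begin{equation}\label{psi}
L\psi=G\big(N(\psi)-Vu+c\cdot Z\big),\qquad|N(\psi)|\le Cw^{p-2}\psi^2 .
\end{equation}
Since $d<2m+1$, the integral $\int w^p|\nabla w|$ converges. So we may pair \eqref{psi} with $z_1,\dots,z_n$, which gives $\kappa c=\int(Vu-N(\psi))\nabla w$. For the same reason, $\int|N(\psi)||\nabla w|\le C\|\psi\|_{2,m}^2$. By \eqref{est},
\begin{equation}\label{force}
\cF(V)=-\int Vu\,\nabla w+o(\ve).
\end{equation}

We also need a Poho\v zaev identity. Let $f$ be locally bounded with $G|f|<\infty$, and suppose that $u=Gf$ is $C^1$. For every vector field $\Xi\in C_c^\infty$,
\begin{equation}\label{virial}
\int f\,\Xi\cdot\nabla u=-\frac d2\iint\frac{(\Xi(x)-\Xi(y))\cdot(x-y)}{|x-y|^2}\,G(x-y)f(x)f(y).
\end{equation}
To see this, replace $G$ by a radial mollification, whose gradient is odd and bounded by $C|x|^{-d-1}$. Then symmetrize in $x$ and $y$, and pass to the limit. In particular,
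\begin{equation}\label{transl}
\Big|\int\chi(x/R)f\,\nabla u\Big|\le\frac CR\int_{B_{2R}}|f|\,G|f| .
\end{equation}
When $V$ is smooth, our functions $u$ are $C^1$ by the usual bootstrap.

\subsection{The reduced field is a gradient}

\begin{lemma}\label{lem:grad}
In setting {\rm IV}, under the hypotheses of Lemma \ref{lem:approx}, there is $\Psi\in C^1(B)$ with $\nabla\Psi(\xi)=\cF(V(\cdot+\xi))$. If also $V\in L^r$ with $1\le r<\frac n{n-2m}$, one can take $0\le\Psi\le C\,V*w^2$, with $C$ independent of $B$.
\end{lemma}

\begin{proof}
We first consider smooth, uniformly bounded potentials supported in a fixed ball. For these, $\theta\le G(Vw)\le C\jx^{-d}$. Hence $|\phi|\le CK|\phi|+C\jx^{-\tau}$, and \eqref{boot} shows that $\psi-b\zeta\in X_{\infty,\tau}$.

For two such potentials, let $\eta=\|V_1-V_2\|_{L^\infty}$. Then \eqref{dep} gives $\|\psi_1-\psi_2\|_{1,d/2}+|c_1-c_2|\le C\eta$. Subtracting the equations, we get $|\psi_1-\psi_2|\le CK|\psi_1-\psi_2|+C\eta\jx^{-d}$. By \eqref{boot},
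\[
|\psi_i|\le C\jx^{-d/2},\qquad|\psi_1-\psi_2|\le C\eta\jx^{-d/2}.
\]

The form $(L\psi_1,\psi_2)$ is symmetric on $\R\zeta+X_{\infty,\tau}$. Indeed, Fubini's theorem applies when one argument lies in $X_{\infty,\tau}$, because $\tau>\frac d2$, and the remaining term is $b_1b_2(L\zeta,\zeta)$. Put $g_i=N(\psi_i)-V_iu_i$ and $\hat g_i=g_i+c_i\cdot Z$. By \eqref{psi},
\[
\int\hat g_1\psi_2=(L\psi_1,\psi_2)+\int\hat g_1G\hat g_2,
\]
which is symmetric in the two indices. Since $\int\psi_iZ=0$, we conclude that $\int g_1\psi_2=\int g_2\psi_1$.

Define
\[
\Phi(V)=\int\Big(\frac12g\psi-\int_0^\psi N(t)\,dt+\frac12Vu^2\Big)dx .
\]
The reciprocity just proved gives $\int(g_2\psi_2-g_1\psi_1)=\int(g_1+g_2)(\psi_2-\psi_1)$. Therefore
\[
\Phi(V_2)-\Phi(V_1)=\frac12\int(V_2-V_1)u_1u_2+\int\Big(\frac{N(\psi_1)+N(\psi_2)}2(\psi_2-\psi_1)-\int_{\psi_1}^{\psi_2}N\Big).
\]
The last integrand is bounded by
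\[
Cw^{p-2}(|\psi_1|+|\psi_2|)|\psi_1-\psi_2|^2\le C\eta^2\jx^{m-2s-3d/2},
\]
which is integrable because $d>2m$. So along smooth paths of potentials $V_t$ we have $\frac d{dt}\Phi(V_t)=\frac12\int(\partial_tV_t)u_t^2$.

The path $tV$, $0\le t\le1$, gives $0\le\Phi(V)\le C\int Vw^2$, with $C$ independent of $V$. Translations give $\nabla_\xi\Phi(V(\cdot+\xi))|_{\xi=0}=\frac12\int u^2\nabla V$. Now apply \eqref{transl} to $f=u_+^p-Vu+c\cdot Z$. The right-hand side is $O(R^{d-2m-1})$, and so is the contribution of $u_+^p$ after an integration by parts. Letting $R\to\infty$, we get $\frac12\int u^2\nabla V=\cF(V)$.

This proves the lemma for the potentials $V_k$ of Lemma \ref{lem:approx}, with $\Psi(\xi)=\Phi(V_k(\cdot+\xi))$. A uniform limit of gradients on $B$ is a gradient. For the last claim, note that $V_k\to V$ in $L^r$ and $w^2\in L^{r/(r-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
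We use setting IV, where $\rho_0>2m>n(1-\frac1r)$. By H\"older's inequality, $\ve(V_{\lambda,\xi})\le C\lambda^{n/r-2s}\|V\|_{L^r}$. This tends to zero uniformly in $\xi\in\R^n$, since $n/r>n-2m>2s$. Fix a small $\lambda$, apply Lemma \ref{lem:grad} on larger and larger balls, and pass to a subsequence. We obtain $\Psi\in C^1(\R^n)$ with $\nabla\Psi(\xi)=\cF(V_{\lambda,\xi})$ and $0\le\Psi\le CV_{\lambda,0}*w^2$. This function vanishes at infinity, so it has a maximum point $\xi_\lambda$. The pair $(\lambda,\xi_\lambda)$ is good.
\end{proof}

\subsection{The limit of the reduced field}

Write $w^\xi=w(\cdot-\xi)$.

\begin{lemma}\label{lem:limit}
Let $0<\rho\le\rho_0$. Suppose that $0<\ve_k:=\capa_{V_k}(B_1)\to0$, and that $\capa_{V_k}(B_t)\le C\ve_kt^\rho$ for $t\ge1$. Then there is a measure $\nu\ge0$, $\nu\ne0$, with $\nu(B_t)\le Ct^\rho$ for $t\ge1$, such that along a subsequence
\[
\ve_k^{-1}\cF(V_k(\cdot+\xi))\to\nabla F(\xi),\qquad F(\xi)=\frac12\int\big((w^\xi)^2-w^2\big)\,d\nu,
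\]
locally uniformly in $\xi$.
\end{lemma}

\begin{proof}
Let $v_k=G_{V_k}(w^p)$, $\sigma_k=V_kv_k\,dx$ and $\nu_k=\sigma_k/(\ve_kw)$. By \eqref{Vv}, $\nu_k(A_j)\le C2^{j\rho}$, and so $\int\jx^{-d}d\sigma_k\le C\ve_k$. Let $\nu$ be a vague limit of $\nu_k$. By \eqref{caplow}, $\nu_k(B_2)$ stays away from zero, so $\nu\ne0$. Since $\rho\le d<2m+1$, the function $F$ is well defined and smooth.

Let $\xi$ range over a bounded set. Let $u$ and $U$ be the functions associated with $V_k(\cdot+\xi)$, translated back by $\xi$. Then $u=U-G(V_ku)$, $|u|\le Cv_k$, and $U\to w^\xi$ uniformly. Given $\varphi\in C_c^\infty$, we compute $\int\varphi V_kuv_k$ in two ways, first inserting $v_k=w-G\sigma_k$ and then inserting the formula for $u$. The result is
\[
\int\varphi wV_ku-\int\varphi U\,d\sigma_k=\iint(\varphi(x)-\varphi(y))\,G(x-y)\,(V_ku)(x)\,dx\,d\sigma_k(y).
\]
The integrand vanishes unless $x$ or $y$ lies in the support of $\varphi$. Let $0<a<1$. The region $|x-y|<a$ contributes at most $Ca\ve_k$, because $G\sigma_k\le w$. The rest contributes at most $C_a\ve_k\int\jx^{-d}d\sigma_k\le C_a\ve_k^2$. Therefore
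\[
\ve_k^{-1}\int\varphi wV_ku\to\int\varphi\,w\,w^\xi\,d\nu .
\]
The convergence is uniform in $\xi$, and in $\varphi$ with fixed support and bounded $C^1$ norm. Take $\varphi=\chi(x/T)\nabla w^\xi/w$. The tails satisfy $\ve_k^{-1}\int_{|x|>T}|\nabla w^\xi|\,d\sigma_k\le CT^{\rho-2m-1}$. So \eqref{force} gives the limit $-\int w^\xi\nabla w^\xi\,d\nu=\nabla F(\xi)$.
\end{proof}

\begin{lemma}\label{lem:cos}
If $\rho<\min\{1,m+\frac12\}$, then $\max_{|\xi|=r}F(\xi)<0=F(0)$ for some $r>0$.
\end{lemma}

\begin{proof}
For $t\in\R$ let $h(t)=w(|t|)^2$, which is strictly decreasing in $|t|$. Let $\bar\nu$ be the image of $\nu$ under $x\mapsto|x|$. For $|\xi|=r$,
\[
2F(\xi)\le\tilde F(r):=\int\big(h(t-r)-h(t)\big)\,d\bar\nu(t).
\]
We show that $\tilde F$ takes a negative value. Put $\alpha=2m$.

If $\alpha\ge1$, then $h\le C\langle t\rangle^{-1}$ and $0<\int h\,d\bar\nu<\infty$. Also,
\[
\frac1R\int_R^{2R}\!\!\int h(t-r)\,d\bar\nu(t)\,dr\le CR^{\rho-1}\log R\to0 .
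\]
So the mean of $\tilde F$ on $[R,2R]$ is negative for large $R$.

If $\alpha<1$, choose $\gamma>0$ with $\rho-\alpha<\gamma<\frac{1-\alpha}2$. This is possible exactly because $\rho<m+\frac12$. Let
\[
S(t)=\int_0^\infty\big(h(t-r)-h(t)\big)\,r^{-1-\gamma}dr .
\]
We have $h(t)\sim\beta^{2/(p-1)}t^{-\alpha}$ and $|h'(t)|\le Ct^{-\alpha-1}$. By dominated convergence, $\beta^{-2/(p-1)}t^{\alpha+\gamma}S(t)$ tends, as $t\to\infty$, to
\begin{align*}
\int_0^\infty\frac{|1-r|^{-\alpha}-1}{r^{1+\gamma}}\,dr&=\mathrm B(-\gamma,1-\alpha)+\mathrm B(\alpha+\gamma,1-\alpha)\\
&=\frac{\Gamma(1-\alpha)\Gamma(\alpha+\gamma)}{\Gamma(1+\gamma)}\Big(1-\frac{\sin\pi(\alpha+\gamma)}{\sin\pi\gamma}\Big).
\end{align*}
Here $\mathrm B$ is the analytically continued Beta function. This number is negative because $\alpha+2\gamma<1$. Fix $R$ such that $S(t)<0$ for $t\ge R/2$.

The integrand of $S(t)$ is positive for $r<2t$ and negative for $r>2t$. So its integral over $r>R$ is negative for every $t\ge0$: this is evident if $t<R/2$, and otherwise the integral is at most $S(t)$. The corresponding integral of the absolute value is $O(\langle t\rangle^{-\alpha-\gamma})$, which is $\bar\nu$-integrable since $\rho<\alpha+\gamma$. Fubini's theorem now gives $\int_R^\infty\tilde F(r)r^{-1-\gamma}dr<0$.
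\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm1} and \ref{thm2}]
It remains to prove (i)$\Rightarrow$(iii) when $d<m+\frac12$, and Theorem \ref{thm2}(b). In the first case $d>2m$ forces $d<1$, so $n\le2$, and we put $\rho=d$. In the second case we increase $\rho$ if necessary. In both cases we then have
\[
\capa_V(B_R)=o(R^\rho),\qquad0<\rho\le d,\qquad\rho<\min\{1,m+\tfrac12\}.
\]
We use setting III if $n\le2$, and setting IV if $n\ge3$. For $n\ge3$ we have $d>1$, so $\rho<m+\frac d2-\delta=\rho_0$ for small $\delta$. We may assume $V\not\equiv0$.

Choose $R_k\ge k$ such that
\[
R_k^{-\rho}\capa_V(B_{R_k})\ge\tfrac12\sup_{R\ge k}R^{-\rho}\capa_V(B_R),
\]
and let $I_k=[\frac1{2R_k},\frac1{R_k}]$. For any choice of $\lambda_k\in I_k$, the potentials $V_{\lambda_k,0}$ satisfy the hypotheses of Lemma \ref{lem:limit}. Pass to the subsequence given there, and take $r$ from Lemma \ref{lem:cos}. The fields $\cF_k(\xi)=\ve_k^{-1}\cF(V_{\lambda_k,\xi})$ are continuous on $\overline B_r$ by Lemma \ref{lem:approx}, and they converge uniformly to $\nabla F$. We claim that $\cF_k$ has a zero in $B_r$ for large $k$.

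If $n\ge3$, Lemma \ref{lem:grad} gives $\cF_k=\nabla\Psi_k$ with $\Psi_k(0)=0$. Then $\Psi_k\to F$ uniformly, so $\Psi_k$ has an interior maximum.

If $n\le2$, take a regular value $a$ of $F$ with $\max_{\partial B_r}F<a<0$. For $n=1$, the derivative $F'$ has opposite signs at the two ends of the component of $\{F>a\}$ that contains $0$. For $n=2$, the set $\{F=a\}\cap B_r$ contains a smooth Jordan curve. Along it $\nabla F$ is a non-vanishing normal field, so it has winding number one. In both cases $\cF_k$ inherits the property for large $k$, and the claim follows.

The zeros $\xi_k$ found in this way are bounded, so $\ve(V_{\lambda_k,\xi_k})\le C\ve(V_{\lambda_k,0})\to0$. Since the sequence $\lambda_k\in I_k$ was arbitrary, an argument by contradiction gives $k_0$ with the following property. For every $\lambda\in I=\bigcup_{k\ge k_0}I_k$ there is a good pair $(\lambda,\xi_\lambda)$ with $\ve(V_{\lambda,\xi_\lambda})\le\ve(V_{\lambda,0})^{1/2}$. This yields a dispersing family. In the case of Theorem \ref{thm1} we are in setting III, so its members are asymptotic to $W$ by Proposition \ref{prop:fix}.
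\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s8}

Suppose that $u=O(|x|^{-m})$ solves \eqref{P} for one of the smooth potentials below. Put $f=u^p-Vu$. By \eqref{rep}, $u=Gf$, and $u$, $G(Vu)$ and $G|f|$ are all bounded by $CKu\le Cw$.

\medskip
{\bf Case (a).} Let $V=(1+|x|^2)^{-\mu/2}$, with $0<\mu<2s$ and $n-\mu\le\rho$. If $u\in X_{1,\tau}$ with $0<\tau<d$, then
\[
2^{-jd}\int_{A_j}Vu\le C\fint_{A_j}G(Vu)\le C\fint_{A_j}Ku\le C2^{-j\tau}.
\]
So $Vu/q\in X_{1,\tau}$, that is, $u\in X_{1,\tau+2s-\mu}$. We start from $\tau=m$, iterate, and use \eqref{boot}. This gives $u,\,G|f|\in X_{\infty,\tau}$ and $Vu/q\in X_{1,\tau}$ for all $\tau<d$. Hence $u^{p+1}$, $Vu^2$ and $|f|\,G|f|$ are integrable. Take $\Xi=x\chi(x/R)$ in \eqref{virial} and let $R\to\infty$. We obtain
\[
\Big(\frac d2-\frac n{p+1}\Big)\int u^{p+1}+\frac12\int(2sV+x\cdot\nabla V)u^2=0 .
\]
This is impossible, because both terms are positive.

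\medskip
{\bf Cases (b) and (c).} We use potentials that are monotone in $x_1$, in the spirit of the translation obstruction of Esteban and Lions \cite{el}. Let
\[
V_0(x)=\int_{-\infty}^{x_1}\chi\big(\tfrac12(t,x_2,\dots,x_n)\big)\,dt .
\]
This function is bounded and supported in a half-tube, and $\partial_1V_0\ge\one_{B_2}$. In case (c) take $V=V_0$. In case (b), where $d=2m+1>1$, take
\[
V(x)=\sum_{j\ge1}j^{-1}2^{-2sj}V_0(2^{-j}x).
\]
In case (c) the growth bound is clear. In case (b),
\[
\int_{B_R}V\le CR\sum_{2^j\le R}j^{-1}2^{j(d-1)}+CR^n\sum_{2^j>R}j^{-1}2^{-2sj}\le\frac{CR^d}{\log R}.
\]
In both cases $R^{-1}\int_{B_{2R}}Vw^2\to0$.

Put $\tilde u_R=R^mu(R\,\cdot)$, so that $\tilde u_R\le CW$. Integrating by parts in \eqref{transl} and using $\partial_1V\ge0$, we get
\begin{equation}\label{last}
\int_{B_R}u^2\,\partial_1V\le\frac CR\int_{B_{2R}}(uw^p+Vw^2)\le CR^{d-2m-1}\int_{B_2}\tilde u_RW^p+o(1).
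\end{equation}
The last integral is bounded, since $W^{p+1}\in L^1(B_2)$. The left-hand side is positive and non-decreasing in $R$. In case (c) we have $d<2m+1$, so this is already a contradiction.

In case (b), \eqref{last} shows that $\int u^2\partial_1V<\infty$, and also that $\int_{B_2}\tilde u_RW^p$ stays away from zero as $R\to\infty$. By dominated convergence, $\int_{B_2}\tilde u_R^2$ then stays away from zero too. But now
\[
\int u^2\,\partial_1V\ge\sum_{j\ge1}j^{-1}2^{-j(2s+1)}\int_{B_{2^{j+1}}}u^2=\sum_{j\ge1}\frac1j\int_{B_2}\tilde u_{2^j}^2=\infty .
\]
This contradiction completes the proof. \qed

\end{document}
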